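\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\lor}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Inc}{Inc}

\begin{document}

\title{Equiangular Lines, Large Incoherent Sets and Lorentzian Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gillespie showed that $d(d+1)/2$ equiangular lines in $\R^d$ can contain an incoherent set of $d$ lines only when $d=2,3,7$ or $23$. We weaken each of his two hypotheses. First, the same conclusion follows from an incoherent set of $d-c$ lines, provided that $c\leq 3$ or $c^{6c}\leq d$. Thus any further tight spherical $5$-design misses the incoherence bound by at least $\max\{4,\log d/(6\log\log d)\}$. Second, if more than $d(d+1)/2-(d-1)\sqrt d/2$ equiangular lines in $\R^d$ contain an incoherent set of $d$ lines, then $d=2,3,6,7,23$ or $839$. We also observe that Gillespie's conjecture for the relative bound implies that there is no projective plane of order $18$.
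\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $d\geq 2$. Lines through the origin of $\R^d$ are \emph{equiangular} if unit vectors along any two of them have inner product $\pm1/\rho$, for a fixed $\rho$. There can be at most $d(d+1)/2$ such lines. This is Gerzon's \emph{absolute bound} \cite{LS}, and it is attained for $d=2,3,7,23$. Whether it is attained in another dimension is a long-standing problem. Makhnev \cite{Mak} excluded $d=47$, and Bannai, Munemasa and Venkov \cite{BMV} excluded infinitely many candidates, among them $47$ and $79$. Their arithmetic conditions were extended by Nebe and Venkov \cite{NV} and, recently, by Xu \cite{Xu}. Infinitely many dimensions survive these tests, the first being $119$.

A set of equiangular lines is \emph{incoherent} if its lines are spanned by vectors with pairwise positive inner products. Such vectors are linearly independent. So the size $\Inc(\Omega)$ of a largest incoherent subset of an equiangular set $\Omega$ in $\R^d$ satisfies the \emph{incoherence bound} $\Inc(\Omega)\leq d$. Building on work of Taylor \cite{Tay}, Gillespie \cite[Theorem 1.1]{Gil} proved that the two bounds are attained together only for $d=2,3,7,23$. Related cases of equality have been studied for cocliques in strongly regular graphs \cite{Adm} and for lines over finite fields \cite{JK}. Our main result shows that equality in the incoherence bound is not needed.

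\begin{Thm}\label{thm:main}
Let $\Omega$ be a set of $d(d+1)/2$ equiangular lines in $\R^d$, and let $c=d-\Inc(\Omega)$. If
$$c\leq 3\qquad\text{or}\qquad c^{6c}\leq d,$$
then $d=2,3,7$ or $23$. In particular, in every other dimension
$$\Inc(\Omega)\leq d-\max\Big\{4,\ \frac{\log d}{6\log\log d}\Big\}.$$
\end{Thm}

In each of the four dimensions $\Omega$ is unique up to isometry and has $c=0$; see \cite[Section 3]{Gil}. The sets of lines that attain the absolute bound correspond to \emph{tight spherical $5$-designs} \cite{DGS}, so we also obtain the following strengthening of \cite[Theorem 1.2]{Gil}.

\begin{Thm}\label{thm:design}
Suppose that a tight spherical $5$-design in $\R^d$ contains $d-c$ points with pairwise positive inner products, where $c\leq 3$ or $c^{6c}\leq d$. Then $d=2,3,7$ or $23$.
\end{Thm}

When $c=0$, every line outside a largest incoherent set splits that set into two parts whose sizes do not depend on the line. This yields a block design and an integral point on an elliptic curve, and these drive the proof in \cite{Gil}. When $c\geq1$ the sizes vary, and neither object is available. Instead we map the remaining lines to a hyperboloid in a Lorentzian space of dimension $c+1$, in such a way that half-differences of the images have integral inner products. A facet of the convex hull of the images gives a lattice simplex. We then show that the design property and integrality impose conflicting bounds on the circumradius of this simplex.

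One may instead keep equality in the incoherence bound and relax the absolute bound.

\begin{Thm}\label{thm:size}
Let $\Omega$ be a set of equiangular lines in $\R^d$ with $\Inc(\Omega)=d$ and
$$|\Omega|>\frac{d(d+1)}{2}-\frac{(d-1)\sqrt d}{2}.$$
Then $d=2,3,6,7,23$ or $839$.
\end{Thm}

The first five dimensions occur \cite[Section 3]{Gil}; we do not know whether $839$ does. For comparison, Yu \cite{Yu} proved, with no hypothesis on incoherent sets, that $|\Omega|\leq(\rho^2-2)(\rho^2-1)/2$ when $\rho\geq3$ and $d\leq 3\rho^2-16$ (see also \cite{GY}). The new content of Theorem \ref{thm:size} lies in the dimensions just above $\rho^2-2$. For instance, when $d=\rho^2-1$ Yu's bound is only $d$ below the absolute bound.

Section \ref{sec:prelims} lists the results that we quote. In Section \ref{sec:lattice} we construct the Lorentzian lattice, and in Section \ref{sec:maxinc} we derive the inequalities that come from the design property. Theorems \ref{thm:main} and \ref{thm:design} are proved in Section \ref{sec:proofmain}, and Theorem \ref{thm:size} in Section \ref{sec:size}. The last section concerns the two conjectures of \cite{Gil}, neither of which is settled here.

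\section{Preliminaries}\label{sec:prelims}

\subsection{Equiangular lines}
We represent $\Omega$ by a set $X$ containing one vector on each line, scaled so that $(x,x)=\rho$ and $(x,y)=\pm1$ for distinct $x,y\in X$. Throughout,
$$q=\rho-1.$$

\begin{Thm}[see \cite{LS}]\label{thm:LS}
Let $\Omega$ be a set of equiangular lines in $\R^d$.
\begin{itemize}
\item[i)] If $|\Omega|>2d$, then $\rho$ is an odd integer.
\item[ii)] (The relative bound.) If $d<\rho^2$, then $|\Omega|\leq d+d(d-1)/(\rho^2-d)$.
\item[iii)] If $|\Omega|=d(d+1)/2$, then $d=\rho^2-2$.
\item[iv)] If $d=4$, then $|\Omega|\leq6$.
\end{itemize}
\end{Thm}

\begin{Thm}\label{thm:known}
Let $\Omega$ be a set of $d(d+1)/2$ equiangular lines in $\R^d$.
\begin{itemize}
\item[i)] \cite{BMV} We have $d\neq47,79$.
\item[ii)] \cite[Theorem 1.1]{Gil} If $\Inc(\Omega)=d$, then $d=2,3,7$ or $23$.
\end{itemize}
\end{Thm}

If $|\Omega|=d(d+1)/2$, then $X\cup-X$ is a spherical $5$-design \cite{DGS}. With $\theta=(d+1)/2$, this gives the following identities for all $v_1,\ldots,v_4\in\R^d$, which are also the starting point of \cite{BMV,NV,Xu}:
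\begin{align}
\sum_{x\in X}(x,v_1)(x,v_2)&=\rho\theta\,(v_1,v_2),\label{eq:des2}\\
\sum_{x\in X}\prod_{i=1}^4(x,v_i)&=\theta\big((v_1,v_2)(v_3,v_4)+(v_1,v_3)(v_2,v_4)+(v_1,v_4)(v_2,v_3)\big).\label{eq:des4}
\end{align}

\subsection{Codes and an elliptic curve}
The next three results are needed only for Theorem \ref{thm:size}.

\begin{Thm}[Levenshtein's bound of degree three \cite{Lev}]\label{thm:lev}
Let $0\leq s\leq1/(1+\sqrt{n+3})$. A set of unit vectors in $\R^n$ with pairwise inner products at most $s$ has at most
$$\frac{n(2+(n+1)s)(1-s)}{1-ns^2}$$
elements.
\end{Thm}

The following are Delsarte's inequalities for the Johnson scheme \cite{Del}, with the Hahn polynomials written by means of their recurrence \cite[Section 9.5]{KLS}.

\begin{Thm}\label{thm:del}
Let $3\leq k\leq d/2$, $z=d-2k$ and $K=4k(d-k)$. Put
\begin{align*}
a_1&=\frac{4z^2}{d(d-2)},& a_2&=\frac{8(d-1)z^2}{d(d-2)(d-4)},\\
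b_1&=\frac{K^2}{d^2(d-1)},& b_2&=\frac{2d(K-4(d-1))^2}{(d-1)(d-2)^2(d-3)},
\end{align*}
and $Q_1=t$, $Q_2=(t-a_1)t-b_1$, $Q_3=(t-a_2)Q_2-b_2t$. Then every family $\mathcal B$ of $k$-subsets of a $d$-set satisfies
$$\sum_{B,B'\in\mathcal B}Q_i\big(K/d-4|B\setminus B'|\big)\geq0\qquad(i=1,2,3).$$
\end{Thm}

\begin{Lem}[see {\cite[Section 5]{Gil}}]\label{lem:curve}
The integral points on $y^2=(x-2)(x^2+x-3)$ have $x\in\{-2,-1,1,2,3,5,29\}$.
\end{Lem}

\section{Incoherent Sets and Lorentzian Lattices}\label{sec:lattice}

In this section $\Omega$ is any set of equiangular lines in $\R^d$ for which $\rho\geq3$ is an odd integer. Fix an incoherent subset of size $g=d-c$. Represent it by $\Gamma=\{\alpha_1,\ldots,\alpha_g\}\subseteq X$, where $(\alpha_i,\alpha_j)=1$ for $i\neq j$. Put
$$Y=X\setminus\Gamma,\qquad N=g+q,\qquad h=g-q\rho,\qquad u=\alpha_1+\cdots+\alpha_g,$$
so that $(\alpha_i,u)=N$ and $(u,u)=gN$. Let $U=\Gamma^\perp$, a space of dimension $c$, whose inner product we write with a dot. For $x\in X$ define
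$$\tau(x)=\frac{(x,u)}{\sqrt N},\qquad \eta(x)=\sqrt q\,\operatorname{proj}_U(x),\qquad w(x)=(\tau(x),\eta(x))\in\R\oplus U.$$
We choose the signs of the vectors in $Y$ so that $\tau\geq0$, and we give $\R\oplus U$ the Lorentzian form
$$\langle(\tau,\eta),(\tau',\eta')\rangle=\eta\cdot\eta'-\tau\tau'.$$
For $x\in Y$ let $\epsilon(x)=((x,\alpha_1),\ldots,(x,\alpha_g))\in\{\pm1\}^g$. The case $c=0$ of the next lemma is equivalent to Taylor's formulas \cite[Theorems 5.4 and 5.6]{Tay}.

\begin{Lem}\label{lem:basic}
For $x,y\in Y$ we have $q(x,y)=\epsilon(x)\cdot\epsilon(y)+\langle w(x),w(y)\rangle$. In particular $\langle w(x),w(x)\rangle=-h$, that is, $\tau^2=h+|\eta|^2$ on $Y$.
\end{Lem}

\begin{proof}
The Gram matrix $qI+J$ of $\Gamma$ has inverse $(I-J/N)/q$. So the projections of $x$ and $y$ onto the span of $\Gamma$ have inner product $(\epsilon(x)\cdot\epsilon(y)-\tau(x)\tau(y))/q$. Their projections onto $U$ have inner product $\eta(x)\cdot\eta(y)/q$.
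\end{proof}

For $x,y\in Y$ put
$$\lambda(x,y)=\tfrac12(w(x)-w(y)),\qquad D(x,y)=\langle\lambda(x,y),\lambda(x,y)\rangle.$$
By Lemma \ref{lem:basic},
\begin{equation}\label{eq:D}
\langle w(x),w(y)\rangle=-h-2D(x,y),\qquad \langle\lambda(x,y),w(y)\rangle=-D(x,y).
\end{equation}

\begin{Lem}\label{lem:integral}
Let $x,y,x',y'\in Y$. Then $\langle\lambda(x,y),\lambda(x',y')\rangle$ is an integer, and $\langle\lambda(x,y),w(x')\rangle$ is an integer of the same parity as $D(x,y)$. If $h>0$, then $D(x,y)\geq0$.
\end{Lem}

\begin{proof}
By Lemma \ref{lem:basic}, the first inner product equals
$$\frac q4(x-y,x'-y')-\frac{\epsilon(x)-\epsilon(y)}2\cdot\frac{\epsilon(x')-\epsilon(y')}2.$$
Here $q$ is even and $(x-y,x'-y')$ is a sum of four odd integers, so this is an integer. The second claim follows from \eqref{eq:D} and $w(x')=w(y)+2\lambda(x',y)$. If $h>0$, the Cauchy--Schwarz inequality gives $\tau(x)\tau(y)\geq h+\eta(x)\cdot\eta(y)$, which is the last claim.
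\end{proof}

Call a nondegenerate Euclidean simplex with vertices $0,\lambda_1,\ldots,\lambda_c$ \emph{integral} if the Gram matrix of $\lambda_1,\ldots,\lambda_c$ has integer entries.

\begin{Lem}\label{lem:simplex}
Consider an integral simplex of dimension $c\geq1$. Let $\Delta$ be its Gram determinant and let $R$ be the square of the diameter of its circumsphere. Then
\begin{itemize}
\item[i)] $\Delta R$ is an integer;
\item[ii)] $\Delta\leq3(c+1)(R/4)^c$;
\item[iii)] if $c\leq3$, then $R\geq c$.
\end{itemize}
\end{Lem}

\begin{proof}
If $o$ is the circumcentre, then $2o\cdot\lambda_i=|\lambda_i|^2$ is an integer for each $i$. As $R=|2o|^2$, Cramer's rule gives i).

Form the square matrix whose rows are $(v-o,\sqrt{R/(4c)})$, as $v$ runs over the vertices. The square of its determinant is $\Delta R/(4c)$, and each row has squared length $(1+1/c)R/4$. Hadamard's inequality gives $\Delta\leq(c+1)(1+1/c)^c(R/4)^c$, and ii) follows.

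The squared edge lengths are positive integers not exceeding $R$, and their sum around any triangle is even. Suppose that $R<c$, so that they are all at most $c-1$. This is impossible for $c=1$ and, by parity, for $c=2$. For $c=3$, parity splits the vertices into two classes, with squared distance $2$ within a class and $1$ between classes. If the class sizes are $4,0$ or $3,1$, the simplex consists of four vertices of a unit cube, so $R=3$. If they are $2,2$, the vertices form a unit square and the simplex is degenerate. This proves iii).
\end{proof}

\section{Maximal Incoherent Subsets and the Absolute Bound}\label{sec:maxinc}

We keep the notation of Section \ref{sec:lattice}, and assume throughout this section that
\begin{equation}\label{eq:hyp}
|\Omega|=\frac{d(d+1)}2,\qquad q\geq10,\qquad \Gamma\text{ is maximal},\qquad 1\leq c\leq\max\{3,q/10\}.
\end{equation}
Then
$$d=q^2+2q-1,\qquad 2\theta=q(q+2),\qquad h=q-1-c\geq6,\qquad N=2\theta+h.$$
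In particular $\tau>0$ on $Y$, and $q\rho<g<2\theta$. Since $|Y|=d\theta-g$, we also have
\begin{equation}\label{eq:Y}
q\rho\theta\leq|Y|\leq d\theta.
\end{equation}
Sums with no range indicated are over $Y$, and we omit the argument $x$ from $\tau$ and $\eta$.

\subsection{Moments}
For $i\neq j$ let $S_{ij}=\{x\in Y: (x,\alpha_i)\neq(x,\alpha_j)\}$. These sets cover $Y$, because a vector $x\in Y$ with $\epsilon(x)$ constant would extend $\Gamma$.

\begin{Lem}\label{lem:moments}
For $a,b\in U$,
\begin{align*}
\sum(a\cdot\eta)^2&=q\rho\theta|a|^2,&\sum\tau^2&=g\big((q-1)\theta-h\big),\\
\sum(a\cdot\eta)^2(b\cdot\eta)^2&=q^2\theta\big(|a|^2|b|^2+2(a\cdot b)^2\big),&\sum\tau^2(a\cdot\eta)^2&=q\theta g|a|^2.
\end{align*}
Every monomial in $(\tau,\eta)$ of degree $2$ or $4$ which has odd degree in $\eta$ sums to zero over $Y$. On each $S_{ij}$, the mean of $\tau(a\cdot\eta)$ is $0$ and the mean of $(a\cdot\eta)^2$ is $|a|^2(q+2)/(q+3)$.
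\end{Lem}

\begin{proof}
We have $a\cdot\eta(x)=(x,\sqrt q\,a)$ and $\tau(x)=(x,u/\sqrt N)$, where $u/\sqrt N$ has squared length $g$ and is orthogonal to $U$. On $\Gamma$ we have $\eta=0$ and $\tau^2=N$. The statements about $Y$ therefore follow from \eqref{eq:des2} and \eqref{eq:des4} on subtracting the contribution of $\Gamma$.

Let $v=(\alpha_i-\alpha_j)/2$. It has squared length $q/2$ and is orthogonal to $u$ and to $U$. On $Y$ the function $(x,v)^2$ is the indicator of $S_{ij}$. So \eqref{eq:des2} gives $|S_{ij}|=\rho\theta q/2-q^2/2=q^3(q+3)/4$. By \eqref{eq:des4}, the sums of $\tau(a\cdot\eta)$ and $(a\cdot\eta)^2$ over $S_{ij}$ are $0$ and $q^2\theta|a|^2/2=q^3(q+2)|a|^2/4$.
\end{proof}

For $a\in U$ and $p\in\R$, write $A=|a|^2$ and define a function on $Y$ by
$$F=F_{a,p}=(\tau-a\cdot\eta)^2-h-p=|\eta|^2+(a\cdot\eta)^2-p-2\tau(a\cdot\eta).$$
Lemma \ref{lem:moments} gives
\begin{align}
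\sum F&=q\rho\theta(c+A)-p|Y|,\label{eq:F1}\\
\sum F^2&=q^2\theta\big((c+A)^2+2(c+2A+A^2)\big)+4q\theta gA-2pq\rho\theta(c+A)+p^2|Y|.\label{eq:F2}
\end{align}
We also put
$$P_1(A,p)=q(c+2+3A)-\rho p,\qquad P_2(A,p)=c+A-p+\frac{\theta+h}{q\theta}\,p,$$
$$\Phi(A,p)=P_1(A,p)P_2(A,p)-4gA.$$
Both $P_1$ and $P_2$ are increasing in $A$ and decreasing in $p$.

\begin{Prop}\label{prop:positive}
Suppose that $F_{a,p}\geq0$ on $Y$. Then
\begin{itemize}
\item[i)] $p<(c+A)(q+2)/(q+3)$;
\item[ii)] $\Phi(A,p')\geq0$ for every $p'\leq p$.
\end{itemize}
\end{Prop}

\begin{proof}
Write $a=\sqrt A\,e$, where $e\in U$ is a unit vector. By Lemma \ref{lem:moments},
$$\sum F\,(e\cdot\eta)^2=q\theta P_1,\qquad\sum F\tau^2=q\theta gP_2,\qquad\sum F\tau\,(e\cdot\eta)=-2q\theta g\sqrt A.$$
Hence $P_1,P_2\geq0$ at $(A,p)$, and the Cauchy--Schwarz inequality gives $\Phi(A,p)\geq0$. Now ii) follows from the monotonicity of $P_1$ and $P_2$.

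The mean of $F$ on each $S_{ij}$ is $(c+A)(q+2)/(q+3)-p$, so this number is nonnegative. If it were zero, then $F$ would vanish on every $S_{ij}$, hence on $Y$, and so $P_1=0$. But $p\leq c+A$ gives $P_1\geq2q-c>0$. This proves i).
\end{proof}

\subsection{A supporting hyperplane}
The next lemma is a hyperbolic form of Delaunay's empty sphere construction; for the Euclidean theory and its links with equiangular lines, see \cite{DL}. Let
$$r=\min_{x\in Y}|\eta(x)|^2.$$

\begin{Lem}\label{lem:facet}
There exist $a\in U$ and $p\geq r$ such that $F=F_{a,p}\geq0$ on $Y$ and $A\leq q-1$, with the following further property. If $A<1$, then there is an integral simplex of dimension $c$ with
\begin{equation}\label{eq:R}
R=\frac{p+hA}{1-A},
\end{equation}
whose Gram determinant $\Delta$ is such that every nonzero value of $F$ is at least $4(1-A)\sqrt{h/\Delta}$.
\end{Lem}

\begin{proof}
Maximise $\sigma$ over the pairs $(\sigma,a)\in\R\oplus U$ that satisfy $\sigma+a\cdot\eta\leq\tau$ on $Y$. Since $\tau>0$ and $\sum\tau\eta=0$, the constraints imply $\sigma\sum\tau\leq\sum\tau^2$, so the problem is bounded. In the same way, if $\sigma+a\cdot\eta$ vanishes on $Y$ then $\sigma=0$, and then $a=0$ by Lemma \ref{lem:moments}. So the vectors $(1,\eta(x))$ span $\R\oplus U$, and the maximum is attained at a vertex $(\sigma,a)$ of the feasible region. Thus $\tau-a\cdot\eta\geq\sigma$ on $Y$, with equality at points $x_0,\ldots,x_c$ for which the $\eta(x_i)$ are affinely independent. The pair $(\sqrt{h+r},0)$ is feasible, so $\sigma\geq\sqrt{h+r}$. With $p=\sigma^2-h$ we get $p\geq r$ and $F\geq0$.

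Next, Lemma \ref{lem:moments} gives
$$0\leq\sum\tau(\tau-a\cdot\eta)(\tau+a\cdot\eta)^2=\sum\tau^4-q\theta gA,$$
while $\sum\tau^4=h\sum\tau^2+cq\theta g\leq(h+c)q\theta g$. Hence $A\leq h+c=q-1$.

Suppose that $A<1$, and put $\nu=(1,a)/\sqrt{1-A}$ and $T=\sigma/\sqrt{1-A}\geq\sqrt h$. Then $\langle\nu,\nu\rangle=-1$, so $\nu^\perp$ is a Euclidean space of dimension $c$. Moreover $-\langle w,\nu\rangle=(\tau-a\cdot\eta)/\sqrt{1-A}$. Thus $w(x_i)=T\nu+v_i$, where $v_i\in\nu^\perp$ has squared length $T^2-h$. The vectors $\lambda_i=\lambda(x_i,x_0)=(v_i-v_0)/2$, for $1\leq i\leq c$, are linearly independent. By Lemma \ref{lem:integral} they define an integral simplex. It has $R=T^2-h$, which is \eqref{eq:R}.

Finally, let $F(x)>0$. Then $\lambda(x,x_0)\in H\nu+\nu^\perp$ for some $H>0$. The Gram determinant of $\lambda_1,\ldots,\lambda_c,\lambda(x,x_0)$ is $-\Delta H^2$, and it is an integer by Lemma \ref{lem:integral}. So $H\geq\Delta^{-1/2}$, and
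$$F(x)=(1-A)\big((T+2H)^2-T^2\big)\geq4(1-A)\sqrt{h/\Delta}.\qedhere$$
\end{proof}

We now show that this simplex is small whenever $p$ is close to $c$. Define
$$\delta=\begin{cases}c&\text{if }c\leq2,\\ 9/5&\text{if }c=3,\\ 1&\text{if }c\geq4,\end{cases}\qquad\qquad p_0=c-\delta.$$

\begin{Prop}\label{prop:small}
Let $a,p$ be as in Lemma \ref{lem:facet}. If $p\geq p_0$, then $A<1$ and $R<c$.
\end{Prop}

\begin{proof}
As $p\geq0$ and $h+c=q-1$, both conclusions follow from $p+(q-1)A<c$. Suppose instead that $p+(q-1)A\geq c$. Together with Proposition \ref{prop:positive} i), this gives $A>c/M$, where $M=q^2+3q-1$. Define
$$\varphi(t)=\Phi\big(t,\max\{p_0,\ c-(q-1)t\}\big).$$
By Proposition \ref{prop:positive} ii), $\varphi(A)\geq0$. We obtain a contradiction by showing that $\varphi<0$ on $(c/M,q-1]$.

On each of the intervals $[c/M,\delta/(q-1)]$ and $[\delta/(q-1),q-1]$, the function $\varphi$ is a product of two increasing affine functions minus a linear function, and so it is convex. It therefore suffices to show that $\varphi$ is zero at $c/M$ and negative at the other two endpoints.

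At $t=c/M$ the second argument of $\Phi$ is $2\theta c/M$. Here $P_1=2q$ and $P_2=2gc/(qM)$, so $\varphi(c/M)=0$.

At the other two endpoints the second argument is $p_0\in[0,c]$, and $P_1,P_2>0$. At $t=q-1$, the inequalities $c-1\leq q/5$ and $g>q\rho$ give
$$\varphi(q-1)\leq q(3q+c-1)(q+c-1)-4g(q-1)\leq3.84q^3-4q(q^2-1)<0.$$

At $t=\delta/(q-1)$, the inequalities $q\geq10$ and $h/\theta\leq2/q$ give
\begin{align*}
P_1&=(2+\delta)q+\frac{3q\delta}{q-1}-p_0\leq(2+\delta)q+\frac{10\delta}3-p_0,\\
P_2&=\frac{q\delta}{q-1}+\frac{\theta+h}{q\theta}\,p_0\leq\frac{\delta}{q-1}\Big(q+\frac{11p_0}{10\delta}\Big).
\end{align*}
So we need
$$\Big((2+\delta)q+\frac{10\delta}3-p_0\Big)\Big(q+\frac{11p_0}{10\delta}\Big)<4g=4q^2+8q-4-4c.$$
For $c\leq2$ the left side is at most $4q^2+20q/3<4q^2+8q-12$. For $c=3$ it is at most $3.8q^2+7.6q+3.6<4q^2+8q-16$. For $4\leq c\leq q/10$ it is at most $1.11q(3q+10/3)<4q\rho$. This completes the proof.
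\end{proof}

\subsection{The case $c=3$}
For $c\leq2$ the hypothesis $p\geq p_0$ holds trivially. For $c=3$ we deduce it from a lower bound on $r$.

\begin{Lem}\label{lem:unit}
Let $c=3$. If $x,y\in Y$ and $D(x,y)=1$, then $(\tau(x)-\tau(y))^2\geq8/(h+2)$.
\end{Lem}

\begin{proof}
Write $\lambda(x,y)=(e_0,e)$, so that $|e|^2=1+e_0^2$. By Lemma \ref{lem:integral}, the function $e\cdot\eta-e_0\tau$ takes odd integer values on $Y$, so its square is at least $1$. If $e_0=0$, this contradicts the fact that $(e\cdot\eta)^2$ has mean $(q+2)/(q+3)$ on $S_{12}$. So we may put
$$t=e_0^{-2},\qquad a=e/e_0,\qquad p=t-h.$$
Then $F_{a,p}\geq0$, $A=1+t$ and $c+A=q+p$. Proposition \ref{prop:positive} i) now says that $t<N$. Moreover,
$$P_1=N+2q+(2q-1)t,\qquad P_2=q+\frac{(\theta+h)(t-h)}{q\theta},$$
and multiplying out gives
$$q\theta\,\Phi(A,p)=(N-t)\big(N(\theta-h-2q)-(2q-1)(\theta+h)t\big).$$
By Proposition \ref{prop:positive} ii), the second factor is nonnegative. Since $h=q-4$ and $N=(q+4)(q-1)$, we obtain
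$$t\leq\frac{(q+4)(q-1)(q^2-4q+8)}{(2q-1)(q^2+4q-8)}\leq\frac{(q+4)(q-1)}{2q+15}\leq\frac{q-2}2=\frac{h+2}2.$$
As $(\tau(x)-\tau(y))^2=4/t$, the result follows.
\end{proof}

\begin{Prop}\label{prop:three}
If $c=3$, then $r>6/5$.
\end{Prop}

\begin{proof}
Suppose that $r\leq6/5$. Choose $y\in Y$ with $|\eta(y)|^2=r$, so that $\tau$ is smallest at $y$. Let $n_1$ be the number of $x\in Y$ with $D(x,y)=1$. We bound $n_1$ from above and from below.

For each such $x$, Lemma \ref{lem:unit} and $\tau(y)\geq\sqrt h$ give
$$|\eta(x)|^2-r=\tau(x)^2-\tau(y)^2\geq4\sqrt2\sqrt{\frac h{h+2}}+\frac8{h+2}\geq\frac{4\sqrt2\,h}{h+1}+\frac8{h+2}\geq4\sqrt2.$$
Summing the nonnegative function $|\eta|^2-r$ over $Y$, and using \eqref{eq:Y}, we find that
\begin{equation}\label{eq:n1}
4\sqrt2\,n_1\leq(3-r)q\rho\theta.
\end{equation}

Now let $G(x)=\langle w(x),w(y)\rangle^2-h^2$. By \eqref{eq:D}, $G=4D(h+D)$, where $D=D(x,y)$ is a nonnegative integer. So $G\,(8(h+2)-G)$ equals $16(h+1)(h+3)$ when $D=1$, and is at most $0$ otherwise. By \eqref{eq:n1},
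\begin{equation}\label{eq:upper}
L:=\frac1{q\rho\theta}\sum G\,(8(h+2)-G)\leq2\sqrt2\,(3-r)(h+1)(h+3).
\end{equation}

On the other hand, $G=(h+r)F_{a,p}$ with $a=\eta(y)/\tau(y)$, $A=r/(h+r)$ and $p=-hr/(h+r)$. Put $\beta=|Y|/(q\rho\theta)\geq1$. Then \eqref{eq:F1} and \eqref{eq:F2} give
\begin{align*}
L={}&8(h+2)(3h+4r)+\beta hr\big(8(h+2)-hr\big)-\frac q\rho(15h^2+40hr+28r^2)\\
&-2hr(3h+4r)-\frac{4g}\rho\,r(h+r).
\end{align*}
The coefficient of $\beta$ is nonnegative. Also $\rho=h+5$, $g/\rho\leq h+5$, $q/\rho=1-1/\rho$, and $15h^2/\rho\geq8h$ because $h\geq6$. Hence
\begin{equation}\label{eq:lower}
L\geq(9-2r-r^2)h^2+(56-12r-12r^2)h+64r-48r^2.
\end{equation}
The right side of \eqref{eq:lower} is concave in $r$, and that of \eqref{eq:upper} is affine in $r$. The former exceeds the latter at $r=0$ and at $r=6/5$, since for $h\geq6$
$$9h^2+56h>8.5(h+1)(h+3),\qquad5.16h^2+24.32h+7.68>5.1(h+1)(h+3).$$
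It therefore does so for all $0\leq r\leq6/5$, which is a contradiction.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Theorem \ref{thm:design}}\label{sec:proofmain}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $c\leq3$ or $c^{6c}\leq d$, and that $d\neq2,3,7,23$. By Theorems \ref{thm:LS} and \ref{thm:known}, $\rho$ is an odd integer, $q\geq10$ and $c\geq1$. Let $\Gamma$ represent an incoherent subset of size $\Inc(\Omega)$. If $c\geq4$, then $\rho^2>c^{6c}$, so $q\geq c^{3c}$. Thus \eqref{eq:hyp} holds in all cases. Let $a$, $p$ and $F$ be as in Lemma \ref{lem:facet}.

First let $c\leq3$. Then $p\geq r\geq p_0$, where we use Proposition \ref{prop:three} if $c=3$. By Proposition \ref{prop:small} there is an integral simplex of dimension $c$ with $R<c$. This contradicts Lemma \ref{lem:simplex} iii).

Now let $c\geq4$, so that $h\geq c^{3c}/2$. We begin with a rough bound on $R$. As $p\geq0$, Proposition \ref{prop:positive} ii) gives
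\begin{equation}\label{eq:pzero}
4gA\leq q(c+2+3A)(c+A).
\end{equation}
Since $g>q\rho$, it follows that $(4q+2-4c-3A)A\leq c(c+2)$. Using $A\leq q-1$ in the bracket, we get $A\leq c(c+2)/(q+5-4c)<1/100$. Using this new bound in the bracket, we get $4hA\leq c(c+2)$. As $p<c+A$, formula \eqref{eq:R} now shows that $R\leq c^2$.

Next we show that
$$s=\frac{q+2}{q+3}(c+A)-p$$
is small. We have $q\rho(q+3)=(q+2)d+2$, so \eqref{eq:Y} and \eqref{eq:F1} give $\sum F\geq s|Y|$. The last two terms of \eqref{eq:F2} have a nonpositive sum, because $p\geq0$ and $\sum F\geq0$. Each of the first two terms is at most $q^2\theta(c+2+3A)(c+A)$, the second by \eqref{eq:pzero}. Hence $\sum F^2\leq3.1c^2|Y|$. By Lemma \ref{lem:facet} we also have $\sum F^2\geq3.9\sqrt{h/\Delta}\,\sum F$. Therefore
\begin{equation}\label{eq:s}
0<s\leq c^2\sqrt{\Delta/h}.
\end{equation}
From $R\leq c^2$ and Lemma \ref{lem:simplex} ii) we obtain $s^2\leq6c^4(c+1)/(4c)^c<1/4$. Thus
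$$c-p\leq s+\frac c{q+3}<1,$$
and Proposition \ref{prop:small} yields $R<c$.

By Lemma \ref{lem:simplex} i), $c-R\geq1/\Delta$. Since $R\geq p$, it follows from \eqref{eq:s} that
$$\frac1\Delta\leq c-p\leq s+\frac c{q+3}\leq2c^2\sqrt{\Delta/h}.$$
Applying Lemma \ref{lem:simplex} ii) again, this time with $R<c$, we conclude that
$$h\leq4c^4\Delta^3\leq\frac{108c^4(c+1)^3}{64^c}\,c^{3c}<\frac{c^{3c}}4.$$
This contradicts $h\geq c^{3c}/2$, and proves the first assertion.

So in any other dimension $d\geq119$, $c\geq4$ and $6c\log c>\log d$. If $c\leq\log d$, the last inequality gives $c>\log d/(6\log\log d)$. If $c>\log d$, this bound is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:design}]
By \cite[Theorem 5.12]{DGS}, the design is antipodal and spans a set $\Omega$ of $d(d+1)/2$ equiangular lines. The given points span an incoherent subset, so $d-\Inc(\Omega)\leq c$ and Theorem \ref{thm:main} applies.
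\end{proof}

\section{Proof of Theorem \ref{thm:size}}\label{sec:size}

Suppose that $\rho=2m+1\geq3$ is an odd integer, $\Inc(\Omega)=d$ and $|\Omega|>d$. We use the notation of Section \ref{sec:lattice} with $c=0$, so that $h=d-q\rho$. By Lemma \ref{lem:basic}, $\tau^2=h$ on $Y$. Thus $h\geq0$, and for every $x\in Y$ the entries of $\epsilon(x)$ sum to the same integer $z\geq0$, where
\begin{equation}\label{eq:z}
z^2=h(d+q).
\end{equation}
The blocks $B(x)=\{i:(x,\alpha_i)=-1\}$ therefore have a common size $k=(d-z)/2$, and \eqref{eq:z} may be rewritten in either of the forms
\begin{equation}\label{eq:k}
K=4k(d-k)=q^2(d+\rho),\qquad(k-m^2)(d-k-m^2)=m^2(m+1)^2.
\end{equation}
Both factors in the second equation are positive, as otherwise their product would be at most $m^4$. For distinct $x,y\in Y$ we have $\epsilon(x)\cdot\epsilon(y)=h\pm q$, so $|B(x)\setminus B(y)|$ is $m^2$ or $m(m+1)$.

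Gillespie applies an inequality of Calderbank \cite{Cal} to these blocks when they form a $2$-design. In our setting they need not form a design, so we work directly with the linear programming bounds.

\begin{Prop}\label{prop:LP}
In this situation, if $d\geq\rho^2-1$, then $|Y|\leq(1-1/q)\binom d2$.
\end{Prop}

\begin{proof}
The hypothesis says that $h\geq q$. If $m=1$, then \eqref{eq:k} gives $d\leq7$, which is excluded. If $m=2$, it gives $(d,k)=(28,6)$ or $(45,5)$. Two blocks then share at most $k-4$ points, so $|Y|\leq\binom d{k-3}/\binom k3$. Hence $|Y|\leq163$ or $|Y|\leq99$ respectively, which suffices. From now on $q\geq6$.

\emph{Case 1: $h\geq q+11$.} The vectors $\epsilon(x)-(z/d)\mathbf 1$ lie in a space of dimension $d-1$. They have squared length $q^2(d+\rho)/d$ and pairwise inner products at most $q^2\rho/d$. Since $\rho^2\leq d-2$, Theorem \ref{thm:lev} applies with $n=d-1$ and $s=\rho/(d+\rho)$. It gives
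$$|Y|\leq\frac{d(d-1)((\rho+2)d+2\rho)}{d(h+\rho)+2\rho^2}\leq\frac{2(\rho+3)}{h+\rho}\binom d2\leq\frac{q+4}{q+6}\binom d2\leq\Big(1-\frac1q\Big)\binom d2.$$

\emph{Case 2: $q\leq h\leq q+10$.} We use Theorem \ref{thm:del}, noting that $k>m^2\geq9$. Put $\mu=h/d$. For distinct blocks, $K/d-4|B\setminus B'|$ takes one of the values $t_\pm=q(\pm1-\mu)$. Let
$$t_3=a_1+a_2+2q\mu=\frac{12z^2}{d(d-4)}+2q\mu,\qquad f(t)=(t-t_+)(t-t_-)(t-t_3).$$
Then $f=Q_3+f_1Q_1+f_0$, where
$$f_1=b_1+b_2-a_1a_2-q^2(1-\mu^2)-2q\mu t_3,\qquad f_0=q^2(1-\mu^2)t_3-a_2b_1.$$

We check that $f_1>0$. In the present range $\mu\leq2/7$ and $(d+q)/(d-4)\leq5/4$. So $z^2/(d(d-4))\leq5\mu/4$, which gives $t_3\leq(2q+15)\mu$ and $a_1a_2\leq50\mu^2$. Since $d\leq2q\rho$,
$$\frac{K^2}{d^3}\geq\frac{q^4}d\Big(1+\frac{2\rho}d\Big)\geq\frac{q^3\rho}d=q^2(1-\mu).$$
Also $K-4(d-1)\geq8K/9$, so $b_1+b_2\geq\frac{209}{81}q^2(1-\mu)$. Therefore
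$$\frac{f_1}{q^2}\geq\frac{209}{81}(1-\mu)-1-\Big(3+\frac{30}q+\frac{50}{q^2}\Big)\mu^2\geq\frac{209}{81}\cdot\frac57-1-\frac{40}{49}>0.$$

Write $E=2d-q^2-3q-4>0$. Substituting \eqref{eq:z}, \eqref{eq:k} and $h=d-q\rho$, we find that
$$f_0=\frac{2hq^3(q+2)(q+3)E}{d(d-2)(d-4)},\qquad f(K/d)=\frac{q^3(q+2)\big((q^2-2q-12)d+q\rho(3q+8)\big)}{d-4}.$$
Summing $f$ over all ordered pairs of blocks gives $|Y|f(K/d)\geq f_0|Y|^2$. Put $d_0=\rho^2-2$. Then
\begin{align*}
\frac{(q^2-2q-12)d+q\rho(3q+8)}E&=d_0-1-\frac{(d-d_0)(q+2)(q+4)}E\\
&\leq d_0-1-\frac{d-d_0}{d-2}=\frac{(q-1)(q+3)(d-1)}{d-2}.
\end{align*}
Hence $|Y|\leq f(K/d)/f_0\leq\frac{q-1}h\binom d2$, and the result follows from $h\geq q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
The hypothesis is that
\begin{equation}\label{eq:big}
|\Omega|-d>\Big(1-\frac1{\sqrt d}\Big)\binom d2.
\end{equation}
By Theorem \ref{thm:LS} iv), $d\neq4$, so we may assume that $d\geq5$. Then \eqref{eq:big} gives $|\Omega|>2d$, so $\rho\geq3$ is an odd integer and the discussion above applies.

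If $d\geq\rho^2-1$, then $q<\sqrt d$, and Proposition \ref{prop:LP} contradicts \eqref{eq:big}. If $d=\rho^2-2$, then \eqref{eq:z} reads $z^2=(\rho-2)(\rho^2+\rho-3)$, as in \cite{Gil}, and Lemma \ref{lem:curve} gives $d=7$, $23$ or $839$. If $d\leq\rho^2-3$, the relative bound gives $|\Omega|-d\leq\frac23\binom d2$, so $d<9$ by \eqref{eq:big}. As $d\geq q\rho$, this forces $\rho=3$ and $d=6$.
\end{proof}

\section{On Two Conjectures of Gillespie}\label{sec:conj}

Conjecture 8.4 of \cite{Gil} asserts that $c=0$ for every set of lines attaining the absolute bound. It is equivalent to Theorem \ref{thm:main} with no hypothesis on $c$, that is, to the statement that there are just four tight spherical $5$-designs. We have shown only that a counterexample has $c\geq4$ and $c^{6c}>d$. The logarithm in our bound comes from the determinant estimate in Lemma \ref{lem:simplex} ii). The hyperboloid itself is available whenever $h>0$, that is, for $c<\rho-2$, and it would be interesting to exclude the rest of this range.

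Conjecture 8.5 of \cite{Gil} asserts that the relative and incoherence bounds are attained together only for $d=2,3,6,7,23$. The next observation indicates how hard this is. The construction is that of Steiner equiangular tight frames \cite{FMT}, which goes back to Goethals and Seidel \cite{GS}; we only point out the incoherent subset.

\begin{Prop}\label{prop:plane}
Suppose that there exist a projective plane of order $q$ and a Hadamard matrix of order $q+2$. Then some set of equiangular lines in $\R^d$, with $d=q^2+q+1$, attains both the relative bound and the incoherence bound.
\end{Prop}

\begin{proof}
Normalise the Hadamard matrix so that its first row and column consist of ones, and delete the first column. This leaves $q+2$ rows of length $q+1$ with pairwise inner product $-1$. Index the coordinates of $\R^d$ by the points of the plane. For each line of the plane, place each of these rows on the points of that line, with zeros elsewhere. Two lines meet in one point, so we obtain $(q+2)d$ vectors of squared length $\rho=q+1$ with pairwise inner products $\pm1$. As $\rho^2-d=q$, they attain the relative bound. The first row produces the $d$ incidence vectors of the lines, and these have pairwise inner product $1$.
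\end{proof}

The Fano plane gives the $28$ lines in $\R^7$. There is a Hadamard matrix of order $20$, so Conjecture 8.5 of \cite{Gil} implies that there is no projective plane of order $18$. This order is not excluded by the Bruck--Ryser theorem, and to our knowledge it is undecided.

\end{document}
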